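\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\ul}{\underline}

\title{Natural dualities, automata and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNulty asked which finite automatic algebras are dualisable. We answer this question for all automata whose transition semigroups have only nilpotent subgroups, with no restriction on the number of states or letters. The criterion is decidable, and when it holds there is a duality of finite type. Nonabelian behaviour is excluded by transferring Jackson's projective plane construction to the letters of an automaton. We also give a $13$-element automatic algebra that is dualisable and inherently nonfinitely based.
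\end{abstract}

\maketitle

\section{Introduction}

A finite algebra ${\bf M}$ is \emph{dualisable} if the quasivariety $\ISP({\bf M})$ admits a natural duality based on ${\bf M}$, in the sense of Clark and Davey \cite{CD}. It is \emph{inherently nondualisable} if it belongs to $\ISP({\bf D})$ for no finite dualisable algebra ${\bf D}$. The dualisable members are known in only a few classes. A finite group is dualisable exactly when its Sylow subgroups are abelian (Quackenbush and Szab\'o \cite{QS}, Nickodemus \cite{Nic}, Kearnes and Szendrei \cite{KS}), and graph algebras were classified by Davey, Idziak, Lampe and McNulty \cite{DILM}.

Consider a partial automaton with a set $Q$ of states and a set $\Sigma$ of letters. Its \emph{automatic algebra} has universe $Q\cup\Sigma\cup\{0\}$ and one binary operation: $qa=r$ if the letter $a$ takes $q$ to $r$, and all other products are $0$. These algebras occur in Lyndon's first example of a nonfinitely based finite algebra and in McKenzie's solution of Tarski's finite basis problem. Problem 6 of McNulty's \emph{Dozen Easy Problems} asks which of them are dualisable; see \cite{BDPW}.

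The strongest earlier results known to us are those of Bentz, Davey, Pitkethly and Willard \cite{BDPW}. They settled the cases of one letter and of two states, found several obstructions, and proved dualisability when the letters act as a coset in an abelian group of permutations. Even for commuting permutations they did not obtain a characterisation. They also constructed a chain of automatic algebras that are alternately dualisable and nondualisable, so no list of forbidden subalgebras can answer the question.

Our main result, Theorem \ref{thm:main}, solves McNulty's problem whenever the subgroups of the transition semigroup are nilpotent. This includes all aperiodic automata, all automata with commuting letters, and the cases just mentioned. The criterion consists of two identities, the commutativity of certain permutation groups, and two conditions on homomorphisms from explicit finite subpowers. Corollary \ref{cor:abelian} spells it out for subsets of abelian groups. The identities and one of the homomorphism conditions are necessary for every automaton, but we do not obtain a complete classification when nonnilpotent groups are present.

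Some nonnilpotent groups do give dualisable algebras. One motivation for \cite{BDPW} was the question, raised in \cite{DILM}, of whether dualisable algebras are finitely based. Theorem \ref{thm:infb} shows that a dualisable algebra need not even lie in a finitely based locally finite variety.

The treatment of groups rests on an idea of Jackson \cite{Jac}. Generators are supported on the lines of a projective plane, their commutators are supported on points, and a congruence of finite index must identify almost all of the points. An automatic algebra has no commutator operation, so we run this construction in the group that its letters generate. Other debts are recorded where they arise.

\section{Evaluations and ghost elements}

Let ${\bf D}$ be finite and ${\bf A}\in\ISP({\bf D})$. A map $\alpha\colon\hom({\bf A},{\bf D})\to D$ is an \emph{evaluation} if there is $x\in A$ with $\alpha(h)=h(x)$ for all $h$. It is \emph{$k$-local} if it agrees with some evaluation on each set of at most $k$ homomorphisms. We need two standard facts; see \cite[2.2.11 and \S10.5]{CD} and \cite[\S3]{BDPW}.
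\begin{itemize}
\item[(D1)] If ${\bf D}$ is dualisable, $\alpha$ is $k$-local for every $k$, and $\alpha(h)$ depends only on the restriction of $h$ to a fixed finite set, then $\alpha$ is an evaluation.
\item[(D2)] Suppose that for some $k$, every $k$-local map is an evaluation whenever ${\bf A}$ is finite. Then ${\bf D}$ is dualised by its compatible relations of arity $k$, and so by an alter ego of finite type.
\end{itemize}

We write $\ul r$ for a constant tuple, and $r_I^s$ for the tuple with value $s$ on $I$ and $r$ elsewhere. The next lemma is a flexible form of the ghost element method.

\begin{lemma}\label{lem:ghost}
Let ${\bf D}$ be dualisable, ${\bf B}\in\ISP({\bf D})$, ${\bf A}\le{\bf B}^S$ and $g\in B^S$. Suppose that each $h\colon{\bf A}\to{\bf D}$ is assigned a set $G(h)\subseteq A$ so that
\begin{enumerate}
\item[(i)] $h$ is constant on $G(h)$;
\item[(ii)] for any $h_1,\dots,h_k$ and $s\in S$, some $x\in\bigcap_iG(h_i)$ has $x(s)=g(s)$;
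\item[(iii)] there is a finite $F\subseteq A$ such that $F\cap G(h)\cap G(h')\ne\varnothing$ whenever $h$ and $h'$ agree on $F$.
\end{enumerate}
Then $g\in A$.
\end{lemma}
\begin{proof}
Let $\alpha(h)$ be the value of $h$ on $G(h)$. By (D1), $\alpha$ is evaluation at some $x\in A$. For $s\in S$ and $\varphi\colon{\bf B}\to{\bf D}$, apply (ii) to $\varphi$ composed with the projection at $s$. This gives $\varphi(x(s))=\varphi(g(s))$, so $x=g$.
\end{proof}

The usual nondualisability lemmas \cite{CD,DILM} correspond to the following case.

\begin{cor}\label{cor:ghost}
With ${\bf D},{\bf B},{\bf A},g$ as above, let $(x_i)$ be an infinite family in $A$ such that, for each $s$, we have $x_i(s)=g(s)$ for all but finitely many $i$. Suppose there is $m$ such that every $h\colon{\bf A}\to{\bf D}$ is constant on the family after at most $m$ indices are discarded. Then $g\in A$.
\end{cor}
\begin{proof}
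Let $G(h)$ consist of the $x_i$ on which $h$ takes its prevailing value, and obtain $F$ from any $2m+1$ indices.
\end{proof}

A second case uses Ramsey theory to make homomorphisms uniform, in the spirit of the canonical functions of Bodirsky and Pinsker \cite{BP}. Tuples are indexed from $0$, and $[t]=\{0,\dots,t\}$. Let $\iota(x)$ list the distinct entries of $x$ in order of first occurrence. A surjection $f$ onto $[t]$ is \emph{rigid} if $\iota(f)=(0,\dots,t)$. Every finite tuple $x$ equals $\iota(x)\circ f$ for a unique rigid $f$.

The theorem of Graham and Rothschild \cite{GR} says that, given $j\le t$ and a finite number of colours, there is $l$ with the following property. For every colouring of the rigid maps $[l]\to[j]$, there is a rigid $f\colon[l]\to[t]$ such that the maps $e\circ f$, for $e\colon[t]\to[j]$ rigid, all have one colour. The corresponding statement for colourings of pairs of rigid maps follows by the usual product argument: colour each map in one factor by the colouring it induces on the other.

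Let ${\bf B}$ be finite. Suppose certain subsets of $B$ are declared \emph{admissible}, in such a way that the tuples with an admissible set of entries form a subalgebra ${\bf A}$ of ${\bf B}^{\mathbb N}$. For $x,y\in B^{[t]}$ with $x_0=y_0$, write
\[
x|y=(x_0,x_1,\dots,x_t,y_1,\dots,y_t).
\]
The admissible tuples of this form make up a subalgebra ${\bf A}_t$ of ${\bf B}^{2t+1}$. A homomorphism $h$ on ${\bf A}_t$ is \emph{canonical} if $h(x|y)$ depends only on $\iota(x)$ and $\iota(y)$. In this notation, shorter tuples are padded by repeating their first entry.

\begin{lemma}\label{lem:canonical}
Let ${\bf D}$ be dualisable and ${\bf B}\in\ISP({\bf D})$. Let $\sigma$ be an admissible finite tuple with first entry $r$, where $\{r\}$ is not admissible. For every $t$ at least the length of $\sigma$, there is a canonical $h\colon{\bf A}_t\to{\bf D}$ with $h(\sigma|r)\ne h(\sigma|\sigma)$.
\end{lemma}
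\begin{proof}
We may assume that $\sigma=(\sigma_0,\dots,\sigma_j)$ has no repeated entries. Suppose the conclusion fails for $t$. Interchanging the two sides preserves canonicity, so every canonical $h$ satisfies $h(\sigma|r)=h(\sigma|\sigma)=h(r|\sigma)$.

Apply the theorem for pairs successively to all pairs of ranges $[i],[i']$ with $i,i'\le t$. This gives $l$ such that every homomorphism ${\bf A}_l\to{\bf D}$ becomes canonical after composition with some embedding $x|y\mapsto(x\circ e)|(y\circ e')$, where $e,e'\colon[l]\to[t]$ are rigid.

A \emph{frame} is a rigid map $f\colon\mathbb N\to[l]$ whose support $\{i\mid f(i)\ne0\}$ is finite. It is \emph{good} for $h\colon{\bf A}\to{\bf D}$ if $h$ is constant on the tuples $\sigma\circ e\circ f$, for $e\colon[l]\to[j]$ rigid. Let $G(h)$ consist of these tuples, for all good frames $f$.

Any $k$ homomorphisms have a common good frame supported in any prescribed set of positive integers that is large enough in terms of $k$. This gives conditions (ii) and (iii) of Lemma \ref{lem:ghost}, with $g=\ul r$. Two frames with disjoint supports define an embedding of ${\bf A}_l$ into ${\bf A}$. If both are good for $h$, the choice of $l$ and the first paragraph show that they give the same value of $h$. For any two good frames there is a third with support disjoint from both, so (i) holds too. Hence $\ul r\in A$, a contradiction.
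\end{proof}

\section{Lines, points and commutators}

Fix an infinite projective plane with point set $P$, and put $P_\infty=P\cup\{\infty\}$. Let $N$ be a finite group. For $c\in N$, a line $L$ and a point $p$, define elements of $N^{P_\infty}$ by
\[
c_L=1_{L\cup\{\infty\}}^c,\qquad c_p=1_{\{p,\infty\}}^c,\qquad c_\infty=1_{\{\infty\}}^c.
\]
Let $\Gamma_0$ be the group generated by all the $c_L$. If distinct lines $L,L'$ meet at $p$, then $[c_L,d_{L'}]=[c,d]_p$. The following lemma is the group-theoretic content of \cite[Theorems 3.1 and 6.1]{Jac}. We prove it in the form we need.

\begin{lemma}\label{lem:plane}
Suppose that $z=[c,d]$ does not belong to $[[N,N],N]$.
\begin{enumerate}
\item[(i)] Every $z_p$ belongs to $\Gamma_0$, but $z_\infty$ does not.
\item[(ii)] A homomorphism from $\Gamma_0$ to a group of order at most $m$ is constant on the $z_p$, apart from at most $m+1$ points $p$.
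\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first assertion is clear. Modulo $[[N,N],N]$ commutators are central, so an element of $\Gamma_0$ can be collected as a product of elements $x_L$ over distinct lines, followed by elements $y_p$ over distinct points. Suppose it is trivial on $P$. Each of the lines has a point involved in no other factor, so each $x$ is trivial. Evaluating at $p$ then shows that each $y$ is trivial. Thus the element is also trivial at $\infty$.

(ii) Write $\equiv$ for the kernel congruence. Suppose $L\ne L'$ and $d_L\equiv d_{L'}$. If $p\in L\setminus L'$ and $q\in L'\setminus L$ are joined by the line $L''$, then
\[
z_p=[c_{L''},d_L]\equiv[c_{L''},d_{L'}]=z_q.
\]
In particular, the $z_p$ with $p\in L\setminus L'$ are all equivalent. Fix such a pair $L,L'$, and call their class the main class.

Suppose $p_0,\dots,p_m$ are distinct points off $L$ with no $z_{p_i}$ in the main class. Choose distinct $r_0,\dots,r_m\in L\setminus L'$, none on a line through two of the $p_i$. Let $L_i$ join $p_i$ to $r_i$. For some $i\ne j$ we have $d_{L_i}\equiv d_{L_j}$. Both $p_i$ and $r_i$ lie in $L_i\setminus L_j$, so $z_{p_i}\equiv z_{r_i}$, a contradiction. There are therefore at most $m$ exceptions off $L$, and at most one on $L$.
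\end{proof}

\section{Automata theoretic preliminaries}

From now on ${\bf M}$ is a finite automatic algebra. We assume that $Q$ and $\Sigma$ are nonempty, since otherwise ${\bf M}$ is a null semigroup and is dualisable. Products are bracketed from the left. The \emph{transition semigroup} $T$ consists of the transformations of $Q\cup\{0\}$ induced by nonempty words. Fix an integer $\omega\ge2$ such that $t^\omega$ is idempotent for every $t\in T$.

In this section we describe the consequences of the identities
\begin{align}
xy^{\omega+1}&\approx xy,\label{one}\\
xy^\omega zt&\approx xzy^\omega t.\label{two}
\end{align}
Suppose they hold in ${\bf M}$, and let ${\bf A}\in\ISP({\bf M})$ be finite. For $x,a\in A$ and words $u,v$ over $A$, with $v$ nonempty, they give
\begin{equation}\label{move}
xa^\omega uv=xua^\omega v,\qquad\text{and}\qquad xa^\omega v=xv\ \text{ if $a$ occurs in $v$}.
\end{equation}

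A \emph{piece} of ${\bf A}$ is a pair $(U,\Delta)$ of nonempty subsets such that $0\notin U$, $U\Delta\subseteq U$, and some element is reachable from every element of $U$ by words over $\Delta$. The set $C$ of all such elements is the \emph{cell} of the piece. It is closed and strongly connected under $\Delta$. These definitions do not require the identities.

Let $E$ be the word $\prod_{a\in\Delta}a^\omega$, in any order. Then $UE\subseteq C$. Indeed, if $xw\in C$ and $w$ ends in $b$, then $xEw=xwEb^\omega\in C$. Moreover $xEww'E=xE$, where $w'$ is $w$ reversed with each letter raised to the power $\omega-1$.

Every $r\in C$ is fixed by a word containing all letters of $\Delta$. Hence $ra^\omega v=rv$ for $a\in\Delta$ and nonempty $v$. For $r,s\in C$, it follows that $ra=sa$ holds for one $a\in\Delta$ if and only if it holds for all. We then write $r\sim s$. The letters act as permutations on $\bar C=C/{\sim}$, with $a^\omega$ acting trivially. Each set $Ca$ is a transversal for $\sim$, and $ra^\omega$ is the representative of $r$. For $x\in U$, let $\bar x$ be the class of $xE$. Then $\overline{xa}=\bar xa$.

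The words of length divisible by $\omega$ induce a group $N$ of permutations of $\bar C$, which we call the \emph{difference group} of the piece. It is the normal closure of the elements $ab^{-1}$ in the group induced by $\Delta$, and its exponent divides $\omega$. The \emph{phase} of $r\in C$ is the set of elements reached from $r$ by words of length divisible by $\omega$. The phases are the preimages of the $N$-orbits. There are at most $\omega$ of them, and all letters permute them in the same cycle.

A group quotient of a finite semigroup is a quotient of one of its subgroups. So if the subgroups of $T$ are nilpotent, then all difference groups of ${\bf M}$ are nilpotent.

\begin{lemma}\label{lem:truncate}
Let $x$ be a nonzero product in ${\bf A}$. Let $U_x$ be the set of elements from which $x$ is reachable, and put $\Lambda_x=\{a\mid xa\in U_x\}$. Then
\[
ya\in U_x\iff y\in U_x\text{ and }a\in\Lambda_x.
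\]
Thus $(U_x,\Lambda_x)$ is a piece whose cell contains $x$. If $h\colon{\bf A}\to{\bf M}$ and $h(x)\ne0$, then the map equal to $h$ on $U_x\cup\Lambda_x$ and to $0$ elsewhere is a homomorphism.
\end{lemma}
\begin{proof}
Write $x=x'b$, so that $xb^\omega=x$. If $yaw=x$, then $y\in U_x$ and $xa^\omega b^\omega=x$ by \eqref{move}, so $a\in\Lambda_x$. Taking $y=x$ shows that $xa^\omega b^\omega=x$ for every $a\in\Lambda_x$. Conversely, if $yw=x$ and $a\in\Lambda_x$, then $ya^\omega wb^\omega=xa^\omega b^\omega=x$, so $ya\in U_x$. The last assertion follows because $h(U_x)\subseteq Q$ and $h(\Lambda_x)\subseteq\Sigma$; in particular, $\Lambda_x$ contains no product.
\end{proof}

We call this map the \emph{truncation} of $h$ at $x$. For a piece $(U,\Delta)$ of ${\bf M}$, let ${\bf U}^{(m)}$ be the subalgebra of ${\bf M}^m$ on $U^m\cup\Delta^m\cup\{\ul0\}$. We can now state the classification, whose proof occupies the next four sections.

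\begin{theorem}\label{thm:main}
Let ${\bf M}$ be a finite automatic algebra whose transition semigroup has only nilpotent subgroups, and put $n=|M|^{|M|}$. Then ${\bf M}$ is dualisable if and only if it satisfies \eqref{one} and \eqref{two}, and every piece $(U,\Delta)$ of ${\bf M}$, with cell $C$, has the following properties.
\begin{enumerate}
\item[(a)] Its difference group is abelian.
\item[(b)] For $a\in\Delta$ and distinct $r,s\in Ca$ in the same phase, some homomorphism $g\colon{\bf U}^{(n+1)}\to{\bf M}$ has $g(r_i^s)\ne g(\ul r)$ for all $i=1,\dots,n$.
\item[(c)] For $r\in C$, there are fewer than $n$ homomorphisms ${\bf U}^{(n)}\to{\bf M}$ that together separate $\ul r$ from every other tuple whose entries are all $\sim$-related to $r$.
\end{enumerate}
When these conditions hold, there is a dualising alter ego of finite type. In particular, dualisability is decidable for this class of algebras.
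\end{theorem}

\section{The two identities}

\begin{theorem}\label{thm:identities}
A finite automatic algebra that fails \eqref{one} or \eqref{two} is inherently nondualisable.
\end{theorem}
\begin{proof}
Suppose that ${\bf M}\in\ISP({\bf D})$ with ${\bf D}$ dualisable. Identity \eqref{one} says that each letter acts as ``whiskery cycles'', and its failure gives inherent nondualisability by \cite[Theorem 2.5]{BDPW}; see also \cite[Theorem 5.2]{Jac}. So \eqref{one} holds. We prove \eqref{two} in three steps, the first of which develops the exchange of letters between coordinates in \cite[Theorem 2.7]{BDPW}. Equalities between words are read in $T$.

\smallskip
\emph{Step 1. Let $y,y',u,v$ be words over $\Delta\subseteq\Sigma$, with $|u|=|v|>0$ and $yu=y'v$. Obtain $v'$ from $v$ by replacing some letters by the corresponding letters of $u$. Then $y'v\in y'v'\Delta^*$.}

Let $u'$ be obtained from $u$ by the opposite replacements. Put $r=yu$, $p=y'v'$ and $p'=yu'$. Regard the transformations induced by $\Delta^*$ as elements of $M^Q$. Together with the constant letters from $\Delta$ and with $\ul0$, they form a subalgebra ${\bf B}$.

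Let $Z$ be the set of these transformations $x$ with $r\notin x\Delta^*$, and suppose that $p\in Z$. Then $r$ is not the zero transformation. Declare admissible $\{\ul0\}$, all sets of letters, and all sets of transformations meeting $Z$. This is legitimate because $Z\Delta\subseteq Z$. Put $\sigma=(r,p,p')$, and let $h$ be canonical.

Let $b,b'$ be the last letters of $v',u'$, and choose $j\ge0$ with $\omega$ dividing $j+|u|$. Start from the admissible tuple
\[
(y,pb^j,p'b'^j)\,|\,(y,y',y).
\]
Multiplying successively by the letters $(u_i,b,b')|(u_i,v_i,u_i)$ gives $\sigma|r$. Using the letters $(u_i,b,b')|(u_i,v'_i,u'_i)$ gives $\sigma|\sigma$. Corresponding letters have the same image under $h$. Hence $h(\sigma|r)=h(\sigma|\sigma)$, contrary to Lemma \ref{lem:canonical}.

\smallskip
\emph{Step 2. If $\Delta$ is the set of letters of a nonempty word $w$, then $w\Delta^*=E\Delta^*$, for any ordering of the factors of $E$.}

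First we show that $w\in wa\Delta^*$ for $a\in\Delta$. Write $w=w_1aw_2$, let $b$ be the last letter of $w$, and take a multiple $l$ of $\omega$ exceeding $|w_2|$. Apply Step 1 to $u=w_1a^{l+1}w_2$ and $v=wb^l$, with $y,y'$ empty, replacing only the letter in position $|w|+1$. This proves the assertion. By induction, $w\in ww'\Delta^*$ for all $w'\in\Delta^*$.

Next take $y=a^\omega$, $y'$ empty, $v=a^\omega w$ and $v'=u=wb^\omega$. Step 1 gives $a^\omega w\in w\Delta^*$. Repeating this yields $Ew\in w\Delta^*$. The preceding paragraph now gives $E\in Ew\Delta^*\subseteq w\Delta^*$, and then $w\in E\Delta^*$.

Since $E$ may begin with any letter of $\Delta$, we obtain
\begin{equation}\label{absorb}
a^\omega w=w\quad\text{whenever $a$ occurs in $w$}.
\end{equation}

\smallskip
\emph{Step 3. If $C$ is the cell of a piece $(U,\Delta)$, then all letters in $\Delta$ have the same kernel on $C$.}

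Suppose that $ra=sa$ and $rc\ne sc$. By \eqref{absorb}, the word $ac^\omega$ identifies the distinct elements $rc^\omega,sc^\omega$ of $Cc$, and $Cac^\omega=(Cc)ac^\omega$ is a proper subset of $Cc$.

Let $\rho\in C^m$ list the elements of $Cc$, and let ${\bf B}$ have universe $C^m\cup\Delta^m\cup\{\ul0\}$. Write $a,c$ also for the corresponding constant letters. Let $Z$ consist of the $x\in C^m$ such that the entries of $xc^\omega$ do not exhaust $Cc$. Then $Zc\subseteq Z$, $C^ma\subseteq Z$ and $\rho\notin Z$. We may therefore declare admissible $\{\ul0\}$, $\{c\}$, all sets of letters containing $a$, and all sets of states meeting $Z$.

Put $\tau=\rho a^\omega c^\omega\in Z$ and $\sigma=(\rho,\tau)$. By \eqref{absorb}, we have $\tau a^\omega c^\omega=\tau$ and $\tau a^\omega=\rho a^\omega$. In each coordinate, strong connectivity supplies a word beginning with $a^\omega$ that fixes the entry of $\rho$. Taking powers of these words gives a word $W$ over $\Delta^m$, of length divisible by $\omega$, with $\tau W=\rho W=\rho$.

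Start from $(\rho,\tau)|(\rho,\tau,\rho)$. Multiply either by the letters $(c,a)|(c,W_i,c)$ or by the letters $(c,a)|(c,c,W_i)$, and then by $c^\omega$ everywhere. The results are $\sigma|\rho$ and $\sigma|\sigma$. Every canonical homomorphism identifies them, contrary to Lemma \ref{lem:canonical}.

\smallskip
Finally, let $q\in Q$ and $\Delta=\{a,b,c\}\subseteq\Sigma$. By Step 2, the elements $qw$, where $w$ has set of letters $\Delta$, are all $0$ or form a cell. Both $r=qa^\omega bc^\omega$ and $s=qba^\omega c^\omega$ are among them, and $ra=sa$ by \eqref{absorb}. Step 3 gives $rc=sc$, which is \eqref{two} at $q,a,b,c$. All other substitutions make both sides of \eqref{two} equal to $0$.
\end{proof}

\section{Nilpotent and abelian difference groups}

In this section and the next, ${\bf M}$ satisfies \eqref{one} and \eqref{two}, and $(U,\Delta)$ is a piece of ${\bf M}$ with cell $C$ and difference group $N$.

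\begin{theorem}\label{thm:nil}
If $[N,N]\ne[[N,N],N]$, then ${\bf M}$ is inherently nondualisable. In particular, this holds if $N$ is nilpotent and nonabelian.
\end{theorem}
\begin{proof}
Choose $z=[c,d]\notin[[N,N],N]$ and $a\in\Delta$. Let $G$ be the group induced by $\Delta$ on $\bar C$, and transfer its action to the transversal $Ca$. Let $\rho\in C^m$ list $Ca$. Let ${\bf B}\le{\bf M}^m$ consist of $C^m$, the constant letters from $\Delta$, and $\ul0$. Define ${\bf A}\le{\bf B}^{P_\infty}$ to be generated by $\ul\rho$ and the letters
\[
a_{L\cup\{\infty\}}^b\qquad(b\in\Delta,\ L\text{ a line}).
\]
These include $\ul a$, and they induce a subgroup $\Gamma$ of $G^{P_\infty}$.

For $\gamma\in G^{P_\infty}$, write $\rho^\gamma$ for the image of $\ul\rho$ under the transferred action. It determines $\gamma$, and it belongs to $A$ exactly when $\gamma\in\Gamma$. If a word $w$ induces $\delta\in\Gamma$, then
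\begin{equation}\label{translate}
\rho^{\gamma\delta}=\rho^\gamma w\ul a^\omega.
\end{equation}

Words of length divisible by $\omega$ in the letters belonging to $L$ induce all $x_L$ with $x\in N$. Thus $\Gamma_0\le\Gamma$. The letter $\ul a$ normalises $\Gamma_0$, and the displayed letter induces $(ba^{-1})_L\ul a$. Hence $\Gamma=\Gamma_0\langle\ul a\rangle$. If $z_\infty=\gamma\ul a^j$ with $\gamma\in\Gamma_0$, then a point off the finitely many lines used in $\gamma$ shows that $a^j=1$ in $G$. This contradicts Lemma \ref{lem:plane}(i). So $\rho^{z_\infty}\notin A$, while every $\rho^{z_p}$ lies in $A$.

Suppose ${\bf M}\in\ISP({\bf D})$ with ${\bf D}$ dualisable, and let $h\colon{\bf A}\to{\bf D}$. By \eqref{translate}, the fibres of $\gamma\mapsto h(\rho^\gamma)$ on $\Gamma_0$ are the right cosets of a subgroup of index at most $|D|$. Its normal core has index at most $|D|!$. By Lemma \ref{lem:plane}(ii), $h$ is constant on the $\rho^{z_p}$ with at most $|D|!+1$ exceptions. Corollary \ref{cor:ghost} gives $\rho^{z_\infty}\in A$, a contradiction.
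\end{proof}

\begin{theorem}\label{thm:linear}
If ${\bf M}$ is dualisable and $N$ is abelian, then the piece satisfies \textup{(b)}.
\end{theorem}
\begin{proof}
Let $a,r,s$ be as in (b), and choose $z\in N$ with $\bar s=\bar rz$. Let $V$ be the group of finitely supported sequences in $N^{\mathbb N}$ whose entries have product $1$. Let $A$ consist of $\ul0$ and the following eventually constant sequences, where a star denotes the eventual value:
\begin{itemize}
\item the $x\in U^{\mathbb N}$ for which some $v\in V$ has $\bar x_i=\bar x_*v_i$ for all $i$;
\item the $\lambda\in\Delta^{\mathbb N}$ for which the permutations $\lambda_i\lambda_*^{-1}$ form a member of $V$.
\end{itemize}
Since $N$ is abelian and is normalised by the letters, $A$ is a subuniverse of ${\bf M}^{\mathbb N}$.

For $v\in N^{\mathbb N}$, let $r^v\in(Ca)^{\mathbb N}$ represent $(\bar rv_i)_i$. In this proof, $z_I$ denotes $1_I^z$. The elements $x_i=r^{z_0z_i^{-1}}$, for $i\ge1$, belong to $A$. Their coordinatewise limit $r^{z_0}$ does not, because $z$ does not fix $\bar r$. By Corollary \ref{cor:ghost}, there is $h\colon{\bf A}\to{\bf M}$ that takes one value on $x_i$ for all $i$ in an infinite set $J$, and takes other values at distinct indices $j_1,\dots,j_n$.

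Let $V_z=V\cap\langle z\rangle^{\mathbb N}$. This group is generated by the $z_R$ with $|R|=\omega$, since every $z_iz_j^{-1}$ is a quotient of two of them. Take a word $u$ of length divisible by $\omega$ inducing $z$. The letters $a_R^{u_i}$, followed by $\ul a^\omega$, belong to $A$ and act on $(Ca)^{\mathbb N}$ as $z_R$. Consequently the fibres of $v\mapsto h(r^v)$ on $V_z$ are the cosets of a subgroup $W$. For $i,i'\in J$ we have $z_iz_{i'}^{-1}\in W$, whereas $z_{j_t}z_i^{-1}\notin W$.

Choose disjoint sets $R_1,\dots,R_n$, with $R_t$ consisting of $j_t$ and $\omega-1$ elements of $J$. Then $z_{R_t}\equiv z_{j_t}z_i^{-1}$ modulo $W$, so $z_{R_t}\notin W$.

Map a tuple $(y_0,\dots,y_n)$ to the sequence equal to $y_t$ on $R_t$ and to $y_0$ elsewhere. Do this for all letter tuples, and for state tuples whose entries $\bar y_t$ lie in one $N$-orbit. Send everything else to $\ul0$. Multiplication by a letter tuple preserves both the orbit condition and its failure, so this is a homomorphism ${\bf U}^{(n+1)}\to{\bf A}$. It sends $r_t^s$ to $r^{z_{R_t}}$. Its composite with $h$ is the required map $g$.
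\end{proof}

\section{States that remember the last letter}

Distinct $\sim$-related states differ only in what they record about the last letter read. Condition (c) controls this information, and its necessity needs no assumption on groups.

\begin{theorem}\label{thm:last}
If ${\bf M}$ is dualisable, then the piece satisfies \textup{(c)}.
\end{theorem}
\begin{proof}
Let $\sigma=(r,s_1,\dots,s_m)$ list distinct $\sim$-related states, with $m\ge1$. We construct $g\colon{\bf U}^{(n)}\to{\bf M}$ that separates $\ul r$ from every $x$ with $\iota(x)=\sigma$. These maps and the first projection number at most $|Q|^{|Q|-1}<n$, which proves (c).

Choose $b_j\in\Delta$ with $s_j\in Cb_j$, and put $b=(b_1,\dots,b_m)$. Then $s_j=rb_j^\omega$ and $r\notin Cb_j$. In ${\bf B}={\bf U}^{(1)}$, declare admissible $\{0\}$, all sets of states other than $\{r\}$, and all sets of letters containing some $c$ with $rc^\omega\ne r$. This defines a subalgebra, since $x\lambda=\ul r$ implies $\ul r\lambda^\omega=\ul r$. Lemma \ref{lem:canonical}, with $t=3m+n$, gives a canonical $h$ into ${\bf M}$ with $h(\sigma|r)\ne h(\sigma|\sigma)$.

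For $x\in U^n$ and $\lambda\in\Delta^n$, put
\[
g(x)=h\bigl((x_0,x_0Eb_1^\omega,\dots,x_0Eb_m^\omega)\,|\,x\bigr),\qquad
g(\lambda)=h\bigl((\lambda_0,b)\,|\,\lambda\bigr),
\]
and put $g(\ul0)=0$. All these arguments are admissible, and $g$ has the required separation property. To see that it is a homomorphism, only $g(x)g(\lambda)=g(x\lambda)$ needs proof.

Put $y=x\lambda$ and $a=\lambda_0$. For blocks $p,p',\dots$ in $Cb_1\times\dots\times Cb_m$, abbreviate $h((y_0,p,p',\dots)|y)$ to $[p,p',\dots]$. Then $g(x)g(\lambda)=[p]$ and $g(x\lambda)=[p']$, where
\[
p_j=x_0Eb_j,\qquad p'_j=x_0Eab_j^\omega.
\]
The states $p_j,p'_j$ lie in the same phase. So there are words $W,W'$ over $\Delta^m$, of a common length $l$ divisible by $\omega$, with $p'W=p$ and $pW'=p'$.

In the following multiplications we always multiply $y_0$ by $a$ and $y$ by $\lambda$. After a multiple of $\omega$ steps, these are unchanged. Every letter tuple used contains $b_1$, and so is admissible.

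Canonicity gives $[p,p',p]=[p,p',p']$. Multiplying the three blocks by $b^l,W,b^l$ yields $[p]=[p,p']$. By symmetry, $[p']=[p',p]$.

Now start with blocks $p,p,p$. Multiply them either by $W',\ul a^l,b^l$ or by $\ul a^l,W',b^l$. Corresponding letter tuples have the same list of first occurrences, because both begin with $a$. Multiplying every block by $b^\omega$ afterwards gives $[p',p]=[p,p']$. Hence $[p]=[p']$.
\end{proof}

Theorems \ref{thm:identities}, \ref{thm:nil}, \ref{thm:linear} and \ref{thm:last} prove the necessity of the conditions in Theorem \ref{thm:main}.

\section{Dualisability}

We first locate a local map inside one cell, by an argument modelled on the duality for semilattices.

\begin{lemma}\label{lem:locate}
Suppose ${\bf M}$ satisfies \eqref{one} and \eqref{two}. Let ${\bf A}\in\ISP({\bf M})$ be finite, and let $\alpha$ be $k$-local, where $k\ge4$. Either $\alpha$ is an evaluation, or there is a nonzero product $x_0$ with the following property. On any $k-2$ homomorphisms, $\alpha$ agrees with evaluation at an element of the cell $K$ of $(U_{x_0},\Lambda_{x_0})$.
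\end{lemma}
\begin{proof}
Fix $q\in Q$. For a set $X$ of nonproducts, let $h_X$ send $X$ to $q$ and all other elements to $0$. This is a homomorphism. If $\alpha(h_X)\ne0$ for some $X$, then $3$-locality shows that a minimal such $X$ is a singleton $\{x\}$, and $2$-locality shows that $\alpha$ is evaluation at $x$. Otherwise, by taking $X$ to be all nonproducts, we see that $\alpha$ agrees on any $k-1$ homomorphisms with evaluation at a product. We may assume that $\alpha$ is not constantly $0$.

Choose $h_0$ with $\alpha(h_0)\ne0$ and with minimal support $\{x\mid h_0(x)\ne0\}$. Put $U'=h_0^{-1}(Q)$ and $\Lambda=h_0^{-1}(\Sigma)$. Suppose $\alpha(h)\ne0$. Then $(\alpha(h_0),\alpha(h))$ is a product in ${\bf M}^2$. Let $\pi$ be the truncation of the first projection at this product. By locality $\alpha(\pi\circ(h_0,h))\ne0$, so minimality gives $\pi\circ(h_0,h)=h_0$. Lemma \ref{lem:truncate} now yields two conclusions:
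\begin{itemize}
\item $ya\in U'$ if and only if $y\in U'$ and $a\in\Lambda$;
\item if $\alpha(h)\ne0$, then $h(U')\subseteq Q$ and $h(\Lambda)\subseteq\Sigma$.
\end{itemize}

Let $E=\prod_{a\in\Lambda}a^\omega$ and choose $x_0\in U'E$. Then $\Lambda_{x_0}=\Lambda$ and $U_{x_0}\subseteq U'$. Both $U_{x_0}$ and $U'\setminus U_{x_0}$ are closed under $\Lambda$. Changing $h_0$ to $0$ on either set gives a homomorphism, and by locality $\alpha$ is nonzero on one of the two. Minimality forces $U'=U_{x_0}$.

Given $k-2$ homomorphisms, take a product $y=y'b$ that agrees with $\alpha$ on these and on $h_0$. Then $y\in U'$ and $b\in\Lambda$, so $yEb^\omega\in K$. We claim that this element also agrees with $\alpha$ at each given $h$. This is clear if $h(y)=0$. Otherwise put $p=h(y)=\alpha(h)$, and let $\varepsilon$ be the truncation at $p$ of the identity map of ${\bf M}$. Locality gives $\alpha(\varepsilon h)=p$, so the second conclusion gives $h(\Lambda)\subseteq\Lambda_p$. As $p$ lies in the cell of $(U_p,\Lambda_p)$, we have $h(yEb^\omega)=p\,h(b)^\omega=p$.
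\end{proof}

The next proof twice replaces many homomorphisms by fewer. The first replacement is linear, and is related to the use of modules to bound arities in \cite{KS}.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
We verify (D2). Let ${\bf A}$ be finite and let $\alpha$ be $k$-local. Every appeal to locality below involves a number of homomorphisms bounded in terms of ${\bf M}$, and $k$ is chosen larger than these bounds.

We may take $x_0$ and $K$ from Lemma \ref{lem:locate}. Let $\mathcal H$ be the set of homomorphisms with $h(x_0)\ne0$. Outside $\mathcal H$, both $\alpha$ and every evaluation at an element of $K$ vanish. Each $h\in\mathcal H$ maps $(U_{x_0},\Lambda_{x_0})$ onto a piece of ${\bf M}$ with cell $h(K)$, and $\alpha(h)\in h(K)$.

If $h_1,\dots,h_m$ have the same image piece $(U,\Delta)$, their truncations at $x_0$ define a homomorphism ${\bf A}\to{\bf U}^{(m)}$. We write $g(h_1,\dots,h_m)$ for its composite with $g\colon{\bf U}^{(m)}\to{\bf M}$.

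\smallskip
\emph{Step 1. There is $x\in K$ with $h(x)\sim\alpha(h)$ for all $h\in\mathcal H$.}

Suppose not. We show that each phase $X$ of $K$ is ruled out by boundedly many members of $\mathcal H$. There are at most $\omega$ phases, so this contradicts Lemma \ref{lem:locate}.

If $\alpha(h)\notin h(X)$ for some $h$, that one homomorphism suffices. Assume otherwise, and fix $e\in X$. By (a), the set $V_h=h(X)/{\sim}$ is an abelian group with zero $\overline{h(e)}$, on which words of length divisible by $\omega$ act by translations. Thus the image of $X$ in $\prod_{h\in\mathcal H}V_h$ is a subgroup. It omits the element $\bar\alpha$ defined by $\alpha$.

Choose a character $\chi=\sum_h\chi_h$ of this product, with values in $\mathbb Q/\mathbb Z$, that vanishes on the image of $X$ but not at $\bar\alpha$. Choose it so that $\mathcal S=\{h\mid\chi_h\ne0\}$ is as small as possible. The set $\mathcal S$ rules out $X$, and it remains to bound its size.

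Classify $h\in\mathcal S$ by its image piece, the state $h(e)$, and $\chi_h$. The number of possible types is bounded in terms of ${\bf M}$. Put $m=|Q|$, and suppose that distinct $h_0,\dots,h_m$ have one type, with piece $(U,\Delta)$, state $r$ and character $\psi\colon V\to\mathbb Q/\mathbb Z$.

Choose $a\in\Delta$ with $r\in Ca$. For each nonzero $z\in V$, apply (b) to $r$ and the representative $s\in Ca$ of $z$, obtaining $g_z$. The tuples $r_i^s$ and $\ul r$ are mutually reachable and have distinct images, so $g_z$ maps their cell onto a cell of ${\bf M}$. Modulo $\sim$, the phase of $\ul r$ is $V^{n+1}$. Since $g_z$ respects the translations induced by words, it induces a group homomorphism
\[
(v_0,\dots,v_n)\longmapsto f_0(v_0)+\dots+f_n(v_n)
\]
into the corresponding group $V'_z$, whose zero is the class of $g_z(\ul r)$. Both $g_z(r_i^s)$ and $g_z(\ul r)$ are fixed by $g_z(\ul a)^\omega$. For $i\ge1$ they are distinct, hence not $\sim$-related, and so $f_i(z)\ne0$.

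There are at most $m^m$ maps $V\to V'_z$, and $n\ge m^{m+1}$. Thus $m$ of $f_1,\dots,f_n$ coincide. Identify all remaining coordinates with coordinate $0$. We may then suppose that $g_z$ is defined on ${\bf U}^{(m+1)}$ and induces
\[
(v_0,\dots,v_m)\longmapsto \varphi'_z(v_0)+\varphi_z(v_1+\dots+v_m),\qquad\text{where }\varphi_z(z)\ne0.
\]
The maps $\varphi_z$ are jointly injective. Characters extend from subgroups, so $\psi=\sum_z\psi_z\varphi_z$ for some characters $\psi_z$ of $V'_z$.

Put $h'_z=g_z(h_0,\dots,h_m)\in\mathcal H$, noting that $V_{h'_z}\le V'_z$. Every $v$ in the image of $X$ satisfies
\[
\sum_{i=1}^m\psi(v_{h_i})=\sum_{z\ne0}\psi_z(v_{h'_z})-\sum_{z\ne0}\psi_z\varphi'_z(v_{h_0}).
\]
So does $\bar\alpha$, because $\alpha$ agrees with an element of $K$ on the $h_i$ and $h'_z$ simultaneously. Substitute the right side for the left side in $\chi$. This removes $m$ members of its support and introduces at most $|V|-1<m$, contradicting minimality. Hence every type occurs at most $m$ times, as required.

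\smallskip
\emph{Step 2. Some element of $K$ agrees with $\alpha$ exactly.}

Take $x$ from Step 1, and let $O$ be its $\sim$-class in $K$. Choose a set $\mathcal S$ of homomorphisms, of least size, such that any $y\in O$ agreeing with $\alpha$ on $\mathcal S$ agrees with $\alpha$ everywhere. Then $\mathcal S\subseteq\mathcal H$.

Suppose distinct $h_1,\dots,h_n\in\mathcal S$ have the same image piece and the same value $r$ of $\alpha$. Take $g_1,\dots,g_l$ from (c), where $l<n$, and put $h'_j=g_j(h_1,\dots,h_n)$. Locality gives $\alpha(h'_j)=g_j(\ul r)$. If $y\in O$, then $h_i(y)\sim r$ for all $i$. So if $y$ agrees with $\alpha$ at all $h'_j$, then $h_i(y)=r$ for all $i$. We can therefore replace the $h_i$ by the $h'_j$, contradicting minimality.

Thus $|\mathcal S|$ is bounded, and some $y\in K$ agrees with $\alpha$ on $\mathcal S$. Choose $b\in\Lambda_{x_0}$ with $yb^\omega=y$. For $h\in\mathcal S$ we have $h(x)\sim h(y)$, and therefore
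\[
h(xb^\omega)=h(yb^\omega)=\alpha(h).
\]
Since $xb^\omega\in O$, the map $\alpha$ is evaluation at $xb^\omega$.
\end{proof}

For commuting letters, identity \eqref{two} is automatic. Given \eqref{one}, so are (a) and (c), because $\sim$ is equality. The remaining condition takes a simple form in the following case.

\begin{cor}\label{cor:abelian}
Let $G$ be a finite abelian group, and let a nonempty set $\Sigma\subseteq G$ act on the state set $G$ by addition. The automatic algebra is dualisable if and only if the following holds. For every nonempty $\Delta\subseteq\Sigma$ and every nonzero $z\in N=\langle\Delta-\Delta\rangle$, there are homomorphisms $\varphi\colon\langle\Delta\rangle\to G$ and $f\colon N\to G$ with
\[
f(z)\ne0\qquad\text{and}\qquad\varphi(\Delta)+f(N)\subseteq\Sigma.
\]
\end{cor}
\begin{proof}
The pieces over $\Delta$ are the cosets of $\langle\Delta\rangle$. Up to translations, a map $g$ in (b) restricts on the cell of $\ul r$ to a group homomorphism $\langle\Delta^{n+1}\rangle\to G$ carrying $\Delta^{n+1}$ into $\Sigma$. Conversely, any such homomorphism extends by sending all other states to the zero of ${\bf M}$. These homomorphisms have the form $\varphi(x_0)+\sum_{i\ge1}f_i(x_i-x_0)$, and (b) requires $f_i(z)\ne0$ for all $i$.

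Given $\varphi$ and $f$, take every $f_i=f$. In the other direction, at least $|G|$ of the $f_i$ equal one map $f$. Set the other coordinates equal to $x_0=a\in\Delta$, and observe that each element of $N$ is a sum of $|G|$ elements of $\Delta-a$.
\end{proof}

For example, when $G$ has prime order, the algebra is dualisable exactly when $|\Sigma|=1$ or $\Sigma=G$. When $G$ has exponent $2$, every $\Sigma$ containing the identity gives a dualisable algebra, whether or not it is a coset.

\section{A dualisable inherently nonfinitely based algebra}

For a finite group $G$, let ${\bf M}_G$ be the automatic algebra whose states and letters are two copies of $G$, with letters acting by right multiplication. We use the theorem of Kearnes and Szendrei \cite{KS} that a finite group with abelian Sylow subgroups is dualised by its compatible relations of some bounded arity.

\begin{theorem}\label{thm:cayley}
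The algebra ${\bf M}_G$ is dualisable if the Sylow subgroups of $G$ are abelian, and is inherently nondualisable otherwise.
\end{theorem}
\begin{proof}
The algebra satisfies \eqref{one} and $xy^\omega z\approx xzy^\omega$, hence also \eqref{two}. A subgroup $H$ gives a piece $(H,H)$ with difference group $H$. So the second assertion follows from Theorem \ref{thm:nil}.

For the first, let ${\bf A}$ be finite, let $\alpha$ be $k$-local, and take $x_0,K$ from Lemma \ref{lem:locate}. A word $w$ over $\Lambda_{x_0}$ fixes a given element of $K$ exactly when $h(w)=1$ in $G$ for every $h$ with $h(x_0)\ne0$. Thus the letters generate a regular permutation group $\Gamma$ on $K$, and $\Gamma\in\ISP(G)$.

Each $\varphi\colon\Gamma\to G$ gives a homomorphism $h_\varphi\colon{\bf A}\to{\bf M}_G$. It sends $a\in\Lambda_{x_0}$ to the letter $\varphi(a)$, sends $y\in U_{x_0}$ to the state $\varphi(\gamma)$ where $yE=x_0\gamma$, and is $0$ elsewhere. The map $\varphi\mapsto\alpha(h_\varphi)$ is $(k-2)$-local. For $k$ large enough in terms of $G$, it is therefore evaluation at some $\gamma\in\Gamma$.

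On $K$, every $h$ with $h(x_0)\ne0$ is a left translate of some $h_\varphi$. Locality gives $\alpha(h)=h(x_0\gamma)$, and both sides vanish for all other $h$. Now apply (D2).
\end{proof}

A finite algebra is \emph{inherently nonfinitely based} if it lies in no finitely based locally finite variety. The next proof truncates the presentation of a wreath product, a device familiar from Baumslag \cite{Bau}.

\begin{theorem}\label{thm:infb}
The $13$-element algebra ${\bf M}_{S_3}$ is dualisable and inherently nonfinitely based.
\end{theorem}
\begin{proof}
Dualisability follows from Theorem \ref{thm:cayley}. For each $k\ge1$ we construct an infinite finitely generated algebra satisfying all $k$-variable identities of ${\bf M}_{S_3}$.

Let $\Pi$ have generators $v_x$, for $x\in\mathbb Z_2^{k+1}$. Impose the relations $v_x^3=1$, and $[v_x,v_y]=1$ whenever $x,y$ differ in at most $k$ coordinates. Killing all but two antipodal generators maps $\Pi$ onto $\mathbb Z_3*\mathbb Z_3$, so $\Pi$ is infinite. Form $\Pi\rtimes\mathbb Z_2^{k+1}$, with the action given by translating subscripts. Take this group as a state set, and take $v_0$ and the $k+1$ unit vectors as letters, acting by right multiplication. The resulting automatic algebra is infinite and finitely generated.

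A $k$-generated subalgebra has at most $k$ letters. They generate a subgroup $H$ of a finite group $V\rtimes\mathbb Z_2^k$, with $V$ an elementary abelian $3$-group. Diagonalising the action shows that $H\in\ISP(S_3)$. The states of the subalgebra form a union of cosets $pH$. Given one such coset and $\varphi\colon H\to S_3$, map $ph$ to the state $\varphi(h)$, map each letter $a$ to the letter $\varphi(a)$, and send all other elements to $0$. These homomorphisms, together with those sending all states to $0$, separate the elements of the subalgebra. So it belongs to $\ISP({\bf M}_{S_3})$, as required.
\end{proof}

Nilpotence was used in Theorem \ref{thm:main} only to deduce (a) from Theorem \ref{thm:nil}. What remains of McNulty's problem is therefore confined to automata that satisfy \eqref{one}, \eqref{two} and (c), in which every difference group has $[N,N]=[[N,N],N]$ and some difference group is nonabelian. Theorem \ref{thm:cayley} shows that this class has dualisable members.

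\begin{problem}
Is dualisability decidable for all finite automatic algebras?
\end{problem}

\begin{problem}
Does every dualisable automatic algebra have a dualising alter ego of finite type?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Bau} Baumslag, G.: Wreath products and finitely presented groups. Math. Z. {\bf 75}, 22--28 (1961)
\bibitem{BDPW} Bentz, W., Davey, B.A., Pitkethly, J.G., Willard, R.: Dualizability of automatic algebras. J. Pure Appl. Algebra {\bf 218}, 1324--1345 (2014). arXiv:1210.1475
\bibitem{BP} Bodirsky, M., Pinsker, M.: Canonical functions: a proof via topological dynamics. Contrib. Discrete Math. {\bf 16} (2021)
\bibitem{CD} Clark, D.M., Davey, B.A.: Natural Dualities for the Working Algebraist. Cambridge University Press, Cambridge (1998)
\bibitem{DILM} Davey, B.A., Idziak, P.M., Lampe, W.A., McNulty, G.F.: Dualizability and graph algebras. Discrete Math. {\bf 214}, 145--172 (2000)
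\bibitem{GR} Graham, R.L., Rothschild, B.L.: Ramsey's theorem for $n$-parameter sets. Trans. Amer. Math. Soc. {\bf 159}, 257--292 (1971)
\bibitem{Jac} Jackson, M.: Natural dualities, nilpotence and projective planes. arXiv preprint (June 2014)
\bibitem{KS} Kearnes, K.A., Szendrei, \'A.: Dualizable algebras with parallelogram terms. Algebra Universalis {\bf 76}, 497--539 (2016). arXiv:1502.02192
\bibitem{Nic} Nickodemus, M.H.: Natural Dualities for Finite Groups with Abelian Sylow Subgroups. PhD thesis, University of Colorado (2007)
\bibitem{QS} Quackenbush, R.W., Szab\'o, Cs.: Nilpotent groups are not dualizable. J. Austral. Math. Soc. {\bf 72}, 173--180 (2002)
\end{thebibliography}
\end{document}
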